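\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\C}{\mathbb{C}_{\infty}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

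\title[Quantitative equidistribution for Drinfeld modules]{Quantitative equidistribution for torsion points and small points of a Drinfeld module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Fourier coefficients of the Galois orbit of any algebraic point on a power of a Drinfeld module of generic characteristic over a global field. The bound is the square root of the canonical height plus a negative power of a degree, and the square root is optimal. For torsion points we obtain the optimal rate over every finitely generated field. No hypothesis is made on the endomorphism ring.
\end{abstract}

\maketitle

\section{Introduction}

Bilu \cite{Bilu} showed that the Galois orbits of a strict sequence of small points on a torus are equidistributed. For abelian varieties this is a consequence of the work of Szpiro, Ullmo and Zhang \cite{SUZ,Ull,Zha}. Favre and Rivera-Letelier \cite{FRL} gave an error term in dimension one, of the order of the square root of the height. D'Andrea, Narv\'aez-Clauss and Sombra \cite{DNS} extended it to all tori. Their proof reduces to dimension one, because each character of the compact torus is the restriction of an algebraic character.

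Ghioca \cite{Gh} proved that the Galois orbits of the torsion points of a Drinfeld module $\phi$ of generic characteristic are equidistributed, assuming that $\phi$ has no extra endomorphisms and has modular transcendence degree at least $2$. He conjectured the same for strict sequences of torsion points, and of small points, on all powers $\phi^g$. The hypothesis on the transcendence degree can be removed using the theorem of Pink and R\"utsche \cite{PR}; see \cite[Theorem 4.8]{Gh2}. Over global fields, small points with $g=1$ are covered by potential theory \cite{BH,BR,CL,FRL}. For $g\ge2$ the theorems of Faber \cite{Fab} and Gubler \cite{Gub}, which follow Yuan \cite{Yuan}, treat generic sequences. Combined with Scanlon's Manin--Mumford theorem \cite{Sc} (see also \cite{BNS}), they give the conjecture for torsion points over global fields. This route gives no rate, and for small points it needs the Bogomolov conjecture as an input.

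In this paper we prove an inequality which holds for every point of every power of $\phi$ over a global field (Theorem~\ref{T:main}). For torsion points we prove a stronger one over all finitely generated fields. In Section~\ref{se:last} we deduce Ghioca's two conjectures over these fields and show that the exponent of the height cannot be improved.

Unless $\phi$ has complex multiplication, most characters of the closure of the torsion of $\phi^g$ do not factor through a homomorphism $\phi^g\to\phi$. So the method of \cite{DNS} does not apply. We describe a character by an Artin--Schreier equation in the B\"ottcher coordinate of $\phi$, using the duality for additive polynomials studied by Poonen \cite{Po}. Pad\'e approximants for this equation then let us perturb interpolation determinants. The perturbation is a finite version of the variational principle of \cite{SUZ,Yuan}, in the spirit of the study of Fekete points in \cite{BB}. The one deep input for small points is Zywina's open image theorem at infinity \cite{Zy}.

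\section{Statement of the main result}

Let $q$ be a power of a prime $p$, let $A=\F_q[t]$ and $F=\F_q(t)$, and let $K$ be a finitely generated extension of $F$. Let $\phi:A\to K\{\tau\}$ be a Drinfeld module of generic characteristic and rank $r$. Let $E$ be its ring of endomorphisms over $\Ka$, which is an order in a finite extension of $F$. For $\psi\in E$, $\deg\psi$ is the degree of the polynomial $\psi(x)$.

Extend to $\Ka$ the absolute value of $F$ with $|t|=q$, and let $\C$ be the completion of $\Ka$. The closure $T\subset\C$ of the torsion submodule $\phi_{\rm tor}$ is a compact group. Let $\nu$ be its Haar probability measure and $\nu^{(g)}$ the product measure on $T^g$.

For $x\in(\Ka)^g$ and a finite extension $L/K$, let $O_L(x)$ be the orbit of $x$ under $\Aut(\Ka/L)$. Put $O(x)=O_K(x)$, and let $\overline\delta_x$ be the uniform probability measure on $O(x)$. If $[K:F]<\infty$, the canonical height is $\hh(x)=\sum_i\lim_n q^{-rn}h(\phi_{t^n}(x_i))$, where $h$ is the Weil height.

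\begin{definition}
Let $\Th$ be the group of continuous homomorphisms $T\to\F_p$. For a nonzero $\chi\in\Th$, let $U_\chi=\{z\in\C:|z|<\rho_\chi\}$, where $\rho_\chi=\min\{|\zeta|:\chi(\zeta)\ne0\}$. The \emph{conductor} of $\chi$ is $\|\chi\|=1/\nu(U_\chi)$. Put
$$e_\chi(\zeta+z)=\exp(2\pi i\chi(\zeta)/p)\qquad(\zeta\in T,\ z\in U_\chi),$$
and $e_\chi=0$ outside $T+U_\chi$. Put also $e_0=1$ and $\|0\|=0$. For $\chi\in\Th^g$ let $e_\chi(x)=\prod e_{\chi_i}(x_i)$ and $\|\chi\|=\max\|\chi_i\|$. The \emph{Fourier coefficients} of $O_L(x)$ are
$$\FF_L(x,\chi)=\frac1{\#O_L(x)}\sum_{y\in O_L(x)}e_\chi(y).$$
\end{definition}

The next definition is modelled on \cite{DNS}.

\begin{definition}
The \emph{generalized degree} of $x\in(\Ka)^g$ is
$$\DD(x)=\min_{0\ne(\psi_1,\dots,\psi_g)\in E^g}\ \Big(\max_i\deg\psi_i\Big)\cdot\#O\Big(\sum_i\psi_i(x_i)\Big).$$
\end{definition}

\begin{theorem}\label{T:main}
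Let $\phi$ be a Drinfeld module of generic characteristic over a finitely generated field $K$, and let $d\ge1$. There are $c,C>0$, depending only on $\phi$, $K$ and $d$, such that the following holds for all $g\ge1$ and all nonzero $\chi\in\Th^g$.
\begin{enumerate}
\item[(a)] For every $x\in\phi_{\rm tor}^g$,
$$|\FF_K(x,\chi)|\le C\,\frac{\|\chi\|}{\DD(x)}.$$
\item[(b)] If $[K:F]<\infty$, then for every $x\in(\Ka)^g$ and every $L$ with $[L:K]\le d$,
$$|\FF_L(x,\chi)|\le C\left(\|\chi\|\,\hh(x)+\Big(\frac{\|\chi\|}{\DD(x)}\Big)^{c}\right)^{1/2}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The case $g=1$ of (a) contains the main theorem of \cite{Gh}. Part (a) is a short computation once one has \cite{PR}, and most of the work goes into (b). Drinfeld modules over other coefficient rings are included, by restriction to a polynomial subring.
\end{remark}

\begin{remark}
The rate in (a) and the exponent $1/2$ of the height in (b) are optimal for every $\phi$ (Remark~\ref{R:sharp} and Theorem~\ref{T:sharp}). We do not determine the best value of $c$, and we do not treat non-torsion points when $K$ is transcendental over $F$.
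\end{remark}

\section{Proof of the main theorem}

Implied constants depend only on $\phi$, $K$ and $d$.

\subsection{Reduction to a single character}
Restricting $\phi$ to $\F_p[t]$ does not change $T$ or $\hh$. It does not change $E$ either, because endomorphism rings are commutative in generic characteristic. So we assume $q=p$. A fixed finite extension of $K$ splits each orbit into orbits of conjugate points and changes $\DD$ by a bounded factor. After such an extension and an isomorphism, we may assume that $\phi_t$ is monic, that $\F_{p^r}\subset K$, and that $E\subset K\{\tau\}$.

The exponential of $\phi$ is an isometry near $0$, so it gives a bi-Lipschitz isomorphism of $A$-modules $(\F_p((1/t))/A)^r\to T$. Hence $\nu(|z|<\rho)\asymp\min(\rho,1)^r$. Also $\Th$ is free of rank $r$ over $A$, and for a fixed basis $(\chi_j^0)$ we have $\|\sum\chi_j^0\circ\phi_{a_j}\|\asymp\max|a_j|^r$. The Green function $G(z)=\lim p^{-rn}\log^+|\phi_{t^n}(z)|$ is continuous and vanishes on $T$. Since the groups $\phi[t^n]$ become equidistributed in $T$,
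\begin{equation}\label{E:G}
G(z)=\int_T\log|z-\zeta|\,d\nu(\zeta)=\int_0^{\dist(z,T)}\nu(|\zeta|<\rho)\,\frac{d\rho}{\rho}.
\end{equation}
So $G(z)\asymp\dist(z,T)^r$ if $\dist(z,T)\le1$, and $G(z)\gg1$ otherwise. If $[K:F]<\infty$, the mean of $G$ on $O_L(z)$ is $\ll\hh(z)$.

Fix a maximal $E$-linearly independent family $\epsilon=(\epsilon_1,\dots,\epsilon_k)$ in $\Th$. Thus $k\le r$. We write $\epsilon(x)=\sum\epsilon_j(x_j)$.

\begin{proposition}\label{P:one}
{\rm(a)} For $x\in\phi_{\rm tor}^k$ we have $|\FF_K(x,\epsilon)|\ll1/\max_j\#O(x_j)$.

{\rm(b)} If $[K:F]<\infty$, there is $c>0$ such that $|\FF_L(x,\epsilon)|^2\ll\hh(x)+\#O(x)^{-c}$ for all $x\in(\Ka)^k$ and all $L$ with $[L:K]\le d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Proposition~\ref{P:one}]
Fix a nonzero $a_0\in A$ which kills $\Th/\sum\epsilon_jE$. Then $\chi\circ\phi_{a_0}=\epsilon\circ\Psi$ for a nonzero $k\times g$ matrix $\Psi$ over $E$. Each entry of $\Psi$ is a sum of $r$ terms $\psi\phi_a$, with $\psi$ in a fixed finite set and $|a|^r\ll\|\chi\|$. Choose $x'$ with $\phi_{a_0}(x')=x$ and put $y=\Psi(x')$. Since $\phi_{a_0}(y)=\Psi(x)$, we have $\max_j\#O(y_j)\gg\DD(x)/\|\chi\|$. In case (b) we also have $\hh(y)\ll\|\chi\|\hh(x)$.

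The equality $e_\chi(\sigma x)=e_\epsilon(\sigma y)$ holds whenever $\|\chi\|\max_i\dist(\sigma x'_i,T)^r$ is below a fixed positive constant. For torsion points this is always so. In case (b), by \eqref{E:G}, it fails for a proportion $\ll\|\chi\|\hh(x)$ of the $\sigma\in\Aut(\Ka/L)$. Apply Proposition~\ref{P:one} to $y$, and use $|\FF_L|\le1$ if $\|\chi\|\hh(x)>1$.
\end{proof}

\subsection{Torsion points}
\begin{proof}[Proof of Proposition~\ref{P:one}{\rm(a)}]
Let $\prod_P\mathcal R_P$, where $P$ runs over the primes of $A$, be the ring of $E$-linear endomorphisms of $\phi_{\rm tor}$. By \cite[Theorem 0.2]{PR}, the image of Galois is open in its unit group. So the image contains
$$\mathcal H=\prod_{P\mid a}(1+a\mathcal R_P)\times\prod_{P\nmid a}\mathcal R_P^\times$$
for some nonzero $a$. We take $a$ divisible by $a_0$ and by the primes at which $E$ is not maximal. It suffices to bound the mean of $e_\epsilon$ on $\mathcal Hx$, and this mean is a product of local means.

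The $P$-primary torsion is Pontryagin dual to the completion $\Th_P$. The map $\sigma\mapsto(\epsilon_j\circ\sigma)_j$ identifies $\mathcal R_P$ with a subgroup of finite index in $\Th_P^k$. So for $P\mid a$ the local mean vanishes unless the $P$-part of $x$ has bounded order.

Let $\pp\nmid a$ be a prime of $E$, of norm $N\pp$, and let $x_\pp$ be the $\pp$-part of $x$. The local mean is the mean of $\exp(2\pi i\sum\chi_j(x_{j,\pp})/p)$ over all $E_\pp$-bases $(\chi_j)$ of $\Th_\pp$. The set of bases is stable under translation by $\pp\Th_\pp^k$, so the mean vanishes unless $\pp x_\pp=0$. Suppose that $\pp x_\pp=0$ and $x_{j,\pp}\neq0$. Work modulo $\pp$, and average first over $\chi_j$, which runs over the complement of the hyperplane spanned by the other $\chi_i$. The result is $-1/(N\pp-1)$ if this hyperplane annihilates $x_{j,\pp}$, and $0$ otherwise. The first case has probability $(N\pp-1)/(N\pp^k-1)$. So the local mean is at most $1/(N\pp^k-1)$ in absolute value. As $x_{j,\pp}$ has at most $N\pp^k-1$ conjugates, the product of the local means is $\ll1/\#O(x_j)$.
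\end{proof}

\subsection{Characters and the B\"ottcher coordinate}
In the rest of this section $[K:F]<\infty$. Let $\F$ be the algebraic closure of $\F_p$; it is the residue field of $\C$. Put $\Gamma=\Aut(\Ka/K)$, $\Gamma_L=\Aut(\Ka/L)$ and $\Gamma^0=\Aut(\Ka/K\F)$. Give $\Gamma^0$ its Haar probability measure. Let $\Gamma_\infty$ be the group of isometries in $\Gamma$ which fix $T$ pointwise. The period lattice lies in a finite extension of the completion of $K$ \cite[Theorem 4.6.9]{Goss}, so $\Gamma_\infty\Gamma^0$ is open in $\Gamma$.

For each place $v$ of $K\F$ fix an absolute value $|\cdot|_v$ on $\Ka$ above it. We take one of them to be $|\cdot|$, omit the index for that one, and normalize the others so that
\begin{equation}\label{E:product}
\sum_v\int_{\Gamma^0}\log|\sigma z|_v\,d\sigma=0\qquad(z\neq0).
\end{equation}
Write $\phi_t=\sum g_j\tau^j$ and $c_v=\max_j\log|g_j|_v\ge0$. The Green function $G_v$ at $v$ satisfies $\log^+|z|_v\le G_v(z)+c_v$, and $\sum_v\int G_v(\sigma z)\,d\sigma$ is a constant multiple of $\hh(z)$.

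Fix a series $\beta=\sum_{n\ge0}\beta_n\tau^{-n}$ over $\Ka$ with $\beta_0=1$ and $\beta\phi_t=\tau^r\beta$. This equation reads $\beta_n^{p^r}-\beta_n=\sum_{j\ge1}\beta_{n-j}g_{r-j}^{p^{j-n}}$. So it can be solved, and by induction
\begin{equation}\label{E:beta}
\log|\sigma\beta_n|_v\le c_v\qquad\text{for all $n$, $v$ and $\sigma\in\Gamma$.}
\end{equation}
Put $\mathbb K=\F((\tau^{-1}))$ and $\OO=\F[[\tau^{-1}]]$. The centralizer of $\tau^r$ is the division algebra $D=\F_{p^r}((\tau^{-1}))$, with centre $\F_p((\tau^{-r}))$. It contains $\tilde\psi=\beta\psi\beta^{-1}$ for $\psi\in E$. Let $B$ be the centralizer of $\tilde E$ in $D$, and let $\OB=B\cap\OO$. Then $b_\sigma=\beta\,\sigma(\beta)^{-1}$ defines a homomorphism $\Gamma\to\OB^\times$. On $\Gamma^0$ it is conjugate, by $\beta$, to the representation $\rho_\infty$ of Yu \cite{Yu}. The main theorem of \cite{Zy} says that $\rho_\infty$ has open image in the centralizer of the endomorphisms. In our notation it gives the following.

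\begin{theorem}[Zywina]\label{T:Z}
The group $\{b_\sigma:\sigma\in\Gamma^0\}$ is open in $\OB^\times$.
\end{theorem}

For a series $f=\sum a_j\tau^j$ let $[f]=\sum_{j\ge0}a_j\tau^j$. For $z\in\C$ let $z*f=\sum(a_jz)^{p^{-j}}$, when this converges. This is a right action. If $f$ is a polynomial, then $z*f$ is the unique constant with
\begin{equation}\label{E:adj}
zf\equiv z*f\pmod{(\tau-1)\C\{\tau\}}.
\end{equation}
The disc $\mathfrak m=\{|z|<1\}$ becomes a right $\mathbb K$-vector space, with ultrametric norm $-1/\log|z|$.

For $\chi\in\Th$ let $u_i$ be the additive polynomial of degree less than $p^{ri}$ which agrees with $\chi$ on $\phi[t^i]$. Then $u_i^p-u_i$ vanishes on $\phi[t^i]$, so
\begin{equation}\label{E:AS}
(\tau-1)u_i=\alpha_i(\chi)\,\phi_{t^i}\qquad\text{for some }\alpha_i(\chi)\in\Ka.
\end{equation}

\begin{lemma}\label{L:pi}
There is an additive map $\pi:\Th\to\mathfrak m$ such that $\alpha_i(\chi)=\pi(\chi)*\tau^{-ri}\beta$ for each $\chi$ and all large $i$. It satisfies $|\pi(\chi)|\gg1$ for $\chi\ne0$, and
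$$\pi(\chi\circ\psi)=\pi(\chi)*\tilde\psi\quad(\psi\in E),\qquad\sigma\pi(\chi)=\pi(\chi)*b_\sigma\quad(\sigma\in\Gamma_\infty).$$
\end{lemma}

\begin{proof}
Let $\chi\ne0$ and let $i$ be large. Then $u_i$ omits the value $1$ on $U_\chi$ and takes it on $|z|=\rho_\chi$. So $u_i$ and $u_i^p-u_i$ have supremum $1$ on $|z|\le\rho_\chi$. Hence $|\alpha_i|^{-1}$ is the supremum of $|\phi_{t^i}|$ on this disc. It follows that $\alpha_i\to0$, and that $-\log|\alpha_i|\ll p^{ri}$ because $\rho_\chi\ll1$.

The difference $u_{i+1}-u_i$ is right divisible by $\phi_{t^i}$, so \eqref{E:adj} and \eqref{E:AS} give $\alpha_i=\alpha_{i+1}*\phi_t$. In the same way $\alpha_i(\chi\circ\psi)=\alpha_i(\chi)*\psi$. By \eqref{E:beta}, $z\mapsto z*\beta$ is an isometric bijection of a small disc. Write $\alpha_i=z_i*\beta$ with $z_i$ in this disc. Then $z_i=z_{i+1}*\tau^r$, and we put $\pi(\chi)=z_i*\tau^{ri}$. The two formulas follow from $\beta\psi=\tilde\psi\beta$, $\beta=b_\sigma\sigma(\beta)$ and $\sigma\alpha_i=\alpha_i$.
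\end{proof}

Let $\boldsymbol\pi$ be the row vector $(\pi(\epsilon_1),\dots,\pi(\epsilon_k))$.

\begin{lemma}\label{L:f}
We can write $\boldsymbol\pi=\varpi*f$, with $\varpi\in\mathfrak m^s$ and $f$ an $s\times k$ matrix over $\OO$, so that:
\begin{enumerate}
\item[(i)] $\log|\varpi_i|=-\kappa\gamma_i$, where $\kappa>0$ and $\gamma_1<\dots<\gamma_s$ are positive integers with distinct prime-to-$p$ parts;
\item[(ii)] the rows of the matrices $fb$, for $b\in\OB$, span the left vector space $\mathbb K^k$;
\item[(iii)] $f\delta\in\tau^{-1}M_s(\OO)f$ for some $\delta\in\tau^{-n_0}\OB^\times$, where $n_0$ is a positive multiple of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The skew field $\mathbb K$ is complete and discretely valued. So the span of the $\pi(\epsilon_j)$ has an orthogonal basis $\varpi_1,\dots,\varpi_s$, which we scale to make $f$ integral. If $|\varpi_i|=|\varpi_j|^{p^n}$ with $i\ne j$, then $|\varpi_i-\varpi_j*a\tau^{-n}|<|\varpi_i|$ for some $a\in\F$, contrary to orthogonality. Since $|\C^\times|=p^{\mathbb Q}$, this proves (i).

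Suppose that (ii) fails. The columns $e\in\mathbb K^k$ with $fBe=0$ form a nonzero right subspace, stable under left multiplication by $B$. Take a nonzero $e$ in it with minimal support and with one entry equal to $1$. For $b\in B$, the column $be-eb$ has smaller support, so it vanishes. By the double centralizer theorem, the entries of $e$ lie in $E_\infty=\tilde E\cdot\F_p((\tau^{-r}))$. The group $E_\infty/\tilde E$ is compact. So there are $i\ne j$ with $e(\tau^{ri}-\tau^{rj})=\tilde\psi+e'$, where $\psi\in E^k$ is nonzero and $e'$ is as small as we like. Since $\boldsymbol\pi*e=0$, the element $\pi(\sum\epsilon_l\circ\psi_l)=-\boldsymbol\pi*e'$ is arbitrarily small. Lemma~\ref{L:pi} gives $\sum\epsilon_l\circ\psi_l=0$, which contradicts the choice of $\epsilon$.

For (iii), write $\boldsymbol\pi=\boldsymbol\pi^0*f^0$, where $\boldsymbol\pi^0$ is a basis chosen among the $\pi(\epsilon_j)$. Then $f=Pf^0$ with $P\in\mathrm{GL}_s(\mathbb K)$. By Lemma~\ref{L:pi}, $\sigma(f^0)=b_\sigma^{-1}f^0b_\sigma$ for $\sigma\in\Gamma_\infty$. Choose $\sigma$ acting on $\F$ as $a\mapsto a^{p^{-n}}$, with $n$ a positive multiple of $r$. Then $b_\sigma\tau^{-n}$ commutes with $f^0$. A high power $\delta$ of this element works, because $f\delta=P\delta P^{-1}f$.
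\end{proof}

\subsection{Two lemmas on interpolation}
Fix distinct $a_+,a_-\in\F_p$. Define $\theta:\F_p\to\mathbb Z$ by $\theta(a_\pm)=\pm1$ and $\theta=0$ elsewhere. Put $\gamma=\gamma_s$, and grade $\F[z_1,\dots,z_s,u]$ by $\deg z_i=\gamma_i$ and $\deg u=\gamma/p$. For a multi-index $\alpha$ write $\deg\alpha=\sum\gamma_i\alpha_i$ and $|\alpha|=\sum\alpha_i$. The equation $u^p-u=\sum z_i$ has the solutions
$$u^{(a)}(z)=a-\sum_{j\ge0}(z_1+\dots+z_s)^{p^j}\qquad(a\in\F_p).$$
Let $\ord_aQ$ be the least degree of a monomial in the power series $Q(z,u^{(a)}(z))$.

\begin{lemma}\label{L:pade}
There is a constant $C_0$ with the following property. If $m,n\ge1$ are integers and $\deg\alpha\ge C_0mn^2$, there is $Q_\alpha\in\F[z,u]$ such that
$$\deg(Q_\alpha-z^\alpha)<\deg\alpha,\qquad\ord_aQ_\alpha\ge\deg\alpha+m(n\theta(a)-C_0)\quad(a\in\F_p).$$
\end{lemma}

\begin{proof}
It is enough to treat $m=1$: in general, apply that case to $m$ disjoint factors of $z^\alpha$ and increase $C_0$. Let $R=\F[z]$ and let $Z$ be a new variable of degree $-1$. Substituting $u^{(a)}(z_1Z^{\gamma_1},\dots,z_sZ^{\gamma_s})$ for $u$ gives an $R$-linear map
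$$\Theta:\bigoplus_{0\le i<p}\ \bigoplus_{0\le j\le n+p\gamma}R\,u^iZ^j\longrightarrow\bigoplus_{a\in\F_p}R[Z]/(Z^{n+n\theta(a)}).$$
It is homogeneous if the generator $u^iZ^j$ is given degree $-j$. Its target has rank $pn$, and its maximal minors are homogeneous of degree at most $2pn^2$.

We claim that $\Theta$ is surjective at each nonzero $z\in\F^s$. The ring
$$\mathcal A=\F[Z,u]\big/\big(u^p-u-\textstyle\sum z_iZ^{\gamma_i}\big)$$
is a domain by Lemma~\ref{L:f}(i). It surjects onto the target, by the Chinese remainder theorem. By counting dimensions, the kernel contains some $P\neq0$ whose coordinates in the basis $1,\dots,u^{p-1}$ have degree at most $n$ in $Z$. The elements $P,uP,\dots,u^{p-1}P$ lie in the kernel, form a basis of $\mathcal A\otimes\F(Z)$, and have degree at most $n+p\gamma$ in $Z$. Expand any element of $\mathcal A$ in this basis and remove the polynomial parts of the coefficients. What remains has the same image and has degree at most $n+p\gamma$ in $Z$. This proves the claim.

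So the maximal minors have no common zero other than the origin. By Macaulay's bound, applied after the substitution $z_i=X_i^{\gamma_i}$, their ideal contains all forms of degree at least $2spn^2$. This ideal kills the cokernel of $\Theta$. Put $n'=n+(p+1)\gamma$. If $\deg\alpha\ge2spn^2$, we can solve $\Theta(\sum q_{ij}u^iZ^j)=-z^\alpha Z^{n'}$ with $q_{ij}$ homogeneous of degree $\deg\alpha-n'+j\le\deg\alpha-\gamma$. Let $Q_\alpha=z^\alpha+\sum q_{ij}u^i$. The first inequality is clear, and $\ord_aQ_\alpha\ge\deg\alpha-n'+n+n\theta(a)$.
\end{proof}

For a real function $\lambda$ on a finite set $S$ and for $I\subset S$, write $\lambda(I)=\sum_{x\in I}\lambda(x)$.

\begin{lemma}\label{L:fekete}
Let $P_1,\dots,P_e\in\C^S$ be linearly independent, and let $V'$ be the span of the first $e'$ of them. Let $\lambda,\varphi:S\to\mathbb R$ satisfy
$$\log|P_i|\le\lambda\quad(i\le e'),\qquad\log|P_i|\le\lambda+\varphi\quad(i>e').$$
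Suppose that $R_+V'$ and $R_-V'$ lie in a subspace $V^+$, where $R_\pm$ are nowhere vanishing functions with $\log|R_-/R_+|=2\varphi$. Let $\Delta_I=\det(P_i(x))_{i\le e,\,x\in I}$ and $\Delta'_{I'}=\det(P_i(x))_{i\le e',\,x\in I'}$, where $\#I=e$ and $\#I'=e'$. Then
$$\log|\Delta_I\Delta'_{I'}|\le(\lambda+\varphi)(I)+(\lambda-\varphi)(I')+2(\dim V^+-e')\max|\varphi|.$$
\end{lemma}

\begin{proof}
Put $\Phi(\mu)=\max_{I'}(\log|\Delta'_{I'}|-\mu(I'))$, and call a set attaining the maximum a Fekete set for $(V',\mu)$. We have $\Phi(\lambda)\le0$. Laplace expansion gives $\log|\Delta_I|-(\lambda+\varphi)(I)\le\Phi(\lambda+\varphi)$. So we must bound $\Phi(\lambda+\varphi)+\Phi(\lambda-\varphi)$.

The function $\mu=\lambda\pm\varphi+\log|R_\pm|$ does not depend on the sign. Let $J$ be a Fekete set for $(V^+,\mu)$. By Cramer's rule, evaluation at $x\in S$ on $V^+$ is a combination of the evaluations at the points $y\in J$, with coefficients of size at most $\exp(\mu(x)-\mu(y))$. By multilinearity, $J$ contains a Fekete set $I_\pm$ for $(R_\pm V',\mu)$. This is also a Fekete set for $(V',\lambda\pm\varphi)$. Hence
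$$\Phi(\lambda+\varphi)+\Phi(\lambda-\varphi)\le2\Phi(\lambda)+\varphi(I_-)-\varphi(I_+).$$
The symmetric difference of $I_+$ and $I_-$ has at most $2(\#J-e')$ elements.
\end{proof}

\subsection{Spaces of functions on an orbit}
Fix $x$ and $L$ as in Proposition~\ref{P:one}(b). Let $\ell$ be the largest multiple of $r$ with $p^{14r\ell}\le\#O(x)$. We may assume that $\ell$ is larger than any given constant. Put
$$\eta=\hh(x)+p^{-\ell},\qquad\Lambda=p^{3\ell},\qquad f_\ell=\tau^{3\ell}f\tau^{-2\ell},\qquad Y=[\tau^\ell\beta]\,\phi_{t^{\ell/r}}.$$
For $X=(X_1,\dots,X_k)$ put $\Gb_v(X)=\max_jG_v(X_j)+2p^{-\ell}c_v$. The additive polynomial $Y$ is monic of degree $p^{2\ell}$. By \eqref{E:beta}, it and its conjugates satisfy $\log^+|Y(X_j)|_v\le p^{2\ell}\,\Gb_v(X)$.

Fix an open disc $U\subset\bigcap U_{\epsilon_j}$ around $0$ on which $G\le\kappa/2$. Extend $\epsilon$ to $(T+U)^k$ by making it trivial on $U^k$. Put $\theta(X)=\theta(\epsilon(X))$ on this set and $\theta(X)=0$ outside it. Outside it we have $\Gb\gg1$.

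The group $\Gamma_1=\{\sigma\in\Gamma_L:b_\sigma\in1+\tau^{-\ell}\OB\}$ has index $\ll p^{r\ell}$ in $\Gamma$. So $(\Gamma_1\cap\Gamma_\infty)(\Gamma_1\cap\Gamma^0)$ has index $\ll p^{2r\ell}$. Let $S$ be the orbit of $x$ under this last group. Then $\#S\gg p^{(10k+2)\ell}$.

Fix a power $W=p^w\ge8kp\gamma$, and put $J=\lfloor\ell/2n_0\rfloor$. By a \emph{lattice} we mean an additive group $\LL$ with $\delta^J\OB\subset\LL\subset\OB$ and $\delta\LL\subset\LL$. We now attach spaces of functions on $S$ to a lattice $\LL$.

Let $\NN$ be the left $\OO$-module generated by the rows of the matrices $\tau^{-w}f_\ell b$ with $b\in\LL$. By Lemma~\ref{L:f}(ii), since $\ell$ is large,
\begin{equation}\label{E:N}
\tau^w\OO^k\subset\NN\subset\tau^\ell\OO^k.
\end{equation}
We view a row in $\Ka\{\tau\}^k$ as an additive polynomial in $X$. Let $M$ be the space of the rows $\mu\in\Ka\{\tau\}^k$ with $\mu Y^{-1}\in\Ka[[\tau^{-1}]]\NN$. Define $M'$ in the same way from $\tau^{-1}\NN$. Then $\tau M'\subset M$ and $\dim M/M'=k$. Right division by $Y$ shows that $M$ is spanned by the $X_j^{p^i}$ with $i<2\ell$ and the $\mu Y$ with $\mu\in\NN\cap\F\{\tau\}^k$. We call these polynomials \emph{basic}. Likewise $M'$ has a basis of at most $3k\ell$ basic polynomials. Every conjugate $\mu$ of a basic polynomial satisfies
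\begin{equation}\label{E:basic}
\log^+|\mu(X)|_v\le\Lambda\,\Gb_v(X).
\end{equation}

Let $V_0\subset(\Ka)^S$ be spanned by the monomials in this basis of $M'$ whose exponents are all less than $p$. Put $V_{N+1}=V_N+MV_N$ and $H(N)=\dim V_N$. If $\xi_1,\dots,\xi_k$ is any basis of $M$ modulo $M'$, then
\begin{equation}\label{E:xi}
V_N=\sum_{|\alpha|\le N}\xi^\alpha V_0.
\end{equation}
Indeed, $MV_0\subset V_0+\sum\xi_jV_0$ by induction on the length of a monomial: when an exponent reaches $p$, that $p$-th power is an element of $M$ multiplying a shorter monomial.

Let $(P_i)$ be a basis of $V_0$. Order the $\xi^\alpha P_i$ by $|\alpha|$, then lexicographically, then by $i$. Let $\Sigma$ be the set of pairs $(\alpha,i)$ for which $\xi^\alpha P_i$ is not a combination of its predecessors. This set is closed under decreasing $\alpha$, and $H(N)$ counts its elements with $|\alpha|\le N$. Adjoin the exponent $\alpha_0=N+1-|\alpha|$ and sum all exponents over the elements with $|\alpha|\le N+1$. Lowering one exponent at a time gives $(N+1)H(N+1)\le(N+k+1)H(N)$. Therefore
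\begin{equation}\label{E:mac}
H(N')\le(N'/N)^kH(N)\qquad(N'\ge N\ge1).
\end{equation}
We have $H(N)\le p^{3k\ell}(N+1)^k$. Since $M$ contains the coordinates, we also have $H(N)\ge\min(N,\#S)$. So $H(kN)\ll p^{5k\ell}$ for $N=p^{2\ell}$, while $H(kN)\gg p^{(10k+2)\ell}$ for $N\ge p^{(10k+2)\ell}$. Doubling $N$ repeatedly, we find an integer $N$, fixed from now on, with
\begin{equation}\label{E:grow}
N\ge p^{2\ell},\qquad H(2kN)\ge\sqrt2\,H(kN).
\end{equation}

For $b\in\LL$ let $\zeta_1,\dots,\zeta_s$ be the rows of $[\tau^{-w}f_\ell b]\,Y$. They are basic polynomials. Call a pair $(\alpha,j)\in\mathbb N^s\times\mathbb N$ \emph{admissible} if $\deg\alpha+jW/p\le NW/2p$, and put
$$V(b)=V_N+\sum_{(\alpha,j)\text{ admissible}}\zeta^\alpha V_j.$$
This space lies in $V_{WN}$, so $\dim V(b)\ll H(N)$. Call $b$ \emph{good} if
$$\dim V(b)-H(N)\ge(8k)^{-k-1}H(N),$$
and \emph{bad} otherwise.

\begin{lemma}\label{L:good}
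The bad elements and $\delta\LL$ generate a proper subgroup of $\LL$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{L:f}(iii), the rows coming from $\delta\LL$ lie in $\tau^{-1}\NN$. So we can choose $\xi_1,\dots,\xi_k$ among the polynomials $\zeta_i$ attached to bad elements. By \eqref{E:grow}, at least $(\sqrt2-1)H(N)$ pairs $(\alpha,i)\in\Sigma$ have $kN<|\alpha|\le2kN$. For some $j$, at least $H(N)/8k$ of them have $\alpha_j>N$. In these pairs, replace each exponent $\alpha_l$ with $l\ne j$ by $\lfloor\alpha_l/8k\rfloor$. We obtain at least $(8k)^{-k-1}H(N)$ distinct pairs in $\Sigma$. The corresponding functions are independent modulo $V_N$, and they lie in spaces $\xi_j^{\alpha_j}V_{\lfloor N/4\rfloor}$ with $\alpha_j\le2kN$. Since $W\ge8kp\gamma$, they belong to $V(b)$, where $b$ is the bad element giving $\xi_j$. This is a contradiction.
\end{proof}

\subsection{The main estimate}
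\begin{lemma}\label{L:main}
Let $b$ be a good element of a lattice $\LL$. Let $\CC$ be the set of $\sigma\in\Gamma^0\cap\Gamma_L$ with $b_\sigma\in b+\delta^w\LL$, and let $|\CC|$ be its measure. Then
$$\int_\CC\theta(\sigma x)\,d\sigma\le O\big(\sqrt{\eta|\CC|}\big).$$
\end{lemma}

\begin{proof}
We may assume $|\CC|\ge\eta$. Put $n=\lceil\sqrt{|\CC|/\eta}\,\rceil$ and $m=\lfloor N/(4WC_0n^2)\rfloor$. Since $n^2\le4p^\ell$, we have $m\ge1$ and $m\asymp N/n^2$.

We have $\tau^{-\ell}\OB\subset\delta^w\LL$. So $\CC$ is stable under right translation by $\Gamma_1\cap\Gamma^0$ and under conjugation by $\Gamma_1\cap\Gamma_\infty$. Moreover $\theta$ is $\Gamma_\infty$-invariant. Hence the integral does not change if $x$ is replaced by another point of $S$.

Choose a basis of $V_N$ made of products of $O(N)$ basic polynomials. Extend it to a basis of $V(b)$ by elements $\zeta^\alpha P$, taken greedily in order of increasing $\deg\alpha$. Here $(\alpha,j)$ is admissible and $P\in V_j$ is a product of $O(N)$ basic polynomials. Each added element has $|\alpha|>N/2$, since it is not in $V_N$. Fix nonzero maximal minors $\Delta_I$ and $\Delta'_{I'}$ for these bases of $V(b)$ and $V_N$. By \eqref{E:basic}, for all $v$ and all $\sigma\in\Gamma^0$,
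\begin{equation}\label{E:triv}
\log|\sigma(\Delta_I\Delta'_{I'})|_v\le O(\Lambda N)\big(\Gb_v(\sigma I)+\Gb_v(\sigma I')\big).
\end{equation}
We improve this bound for the absolute value $|\cdot|$ and for $\sigma\in\CC$. In Steps 1--3 we apply $\sigma$ to all points and coefficients and extend scalars to $\C$, keeping the names $S$, $Y$, $M$, $\zeta_i$ and $V_j$.

\emph{Step 1: an equation for the character.} Let $\mathbf a$ be the row vector $(\alpha_{\ell/r}(\epsilon_j))_j$, and let $\mathbf c=(\varpi_i^\Lambda)_i$. Lemma~\ref{L:pi} and the relation $\beta=b_\sigma\sigma(\beta)$ give $\mathbf a=\mathbf c*(f_\ell b_\sigma)(\tau^\ell\sigma(\beta))$. Write
$$\mathbf a=\mathbf c*[f_\ell b_\sigma][\tau^\ell\sigma(\beta)]+\mathbf a'.$$
The entries of $\mathbf c*f_\ell b_\sigma$ have size at most $|\varpi_1|^{p^{2\ell}}$. They differ from those of $\mathbf c*[f_\ell b_\sigma]$ by at most $|\varpi_1|^{p\Lambda}$. So, by \eqref{E:beta}, each of the two truncations contributes at most $|\varpi_1|^{p^{2\ell+1}}\exp(O(p^\ell))$ to $\mathbf a'$. Hence $|\mathbf a'_j|\le|\varpi_1|^{p^{2\ell}}$.

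Let $z_i$ be $\mathbf c_i$ times the $i$-th row of $[f_\ell b_\sigma]Y$, and add $\tau^\ell\mathbf a'\phi_{t^{\ell/r}}$ to $z_1$. Then
\begin{equation}\label{E:z}
\log|z_i(X)|\le\Lambda(\Gb(X)-\kappa\gamma_i).
\end{equation}
By \eqref{E:adj} and \eqref{E:AS}, there is an additive polynomial $u$ with $u^p-u=\sum z_i$ which equals $\epsilon$ on $\phi[t^{\ell/r}]^k$. On $U^k$ we have $|u^p-u|<1$. So the disc $u(U^k)$ lies in $\F_p+\mathfrak m$, hence in $\mathfrak m$. As $T+U=\phi[t^{\ell/r}]+U$ for large $\ell$, we conclude that
\begin{equation}\label{E:u}
u(X)=u^{(\epsilon(X))}(z(X))\qquad\text{for }X\in(T+U)^k.
\end{equation}
For every $X$ we have $\log^+|u(X)|\le\Lambda\Gb(X)$.

By Lemma~\ref{L:f}(iii), the rows of $f_\ell(b_\sigma-b)$ lie in $\NN$. With \eqref{E:N}, this gives the first of the relations
\begin{equation}\label{E:lead}
z_i\in\mathbf c_i\zeta_i^W+M,\qquad u\in\sum_{i=1}^s\sum_{j=1}^w(\mathbf c_i\zeta_i^W)^{1/p^j}+M.
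\end{equation}
The second follows, because $(\tau-1)\mu\in M$ implies $\mu\in M$.

\emph{Step 2: a change of basis.} Let $\zeta^\alpha P$, with $P\in V_j$, be one of the added basis elements. Write $\alpha=W\alpha'+\alpha''$ with $0\le\alpha_i''<W$. Then $\deg\alpha'\ge N/4W\ge C_0mn^2$. Using Lemma~\ref{L:pade}, replace $\zeta^\alpha P$ by
$$\widetilde P=\mathbf c^{-\alpha'}Q_{\alpha'}(z,u)\,\zeta^{\alpha''}P.$$
Expand $\widetilde P$ by means of \eqref{E:lead}, giving $\zeta_i$ the weight $\gamma_i$ and the terms from $M$ the weight $W/p$. Then $z_i$ has leading term $\mathbf c_i\zeta_i^W$, and $u$ has weight at most $W\gamma/p$. So $\widetilde P-\zeta^\alpha P$ is a sum of elements of spaces $\zeta^{\tilde\alpha}V_{j+i}$ with $\deg\tilde\alpha+iW/p<\deg\alpha$. The pairs $(\tilde\alpha,j+i)$ are admissible, so these spaces are spanned by earlier basis elements. The change of basis is therefore unipotent, and it preserves both minors.

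We have $\log|\mathbf c^{\alpha'}|=-\Lambda\kappa\deg\alpha'$. If $X\in(T+U)^k$ and $\epsilon(X)=a$, then \eqref{E:z} and \eqref{E:u} give $\log|Q_{\alpha'}(z,u)|\le-\Lambda(\kappa-\Gb)\ord_aQ_{\alpha'}$. Hence
\begin{equation}\label{E:new}
\log|\widetilde P|\le-mn\Lambda\kappa\,\theta+O\big(\Lambda(N\Gb+m)\big).
\end{equation}
This also holds outside $(T+U)^k$, because $\Gb\gg1$ there.

\emph{Step 3: the local bound.} Choose $\omega\in\C$ with $\log|\omega|=-\Lambda\kappa$ such that $|u-a_\pm+\omega|=\max(|u-a_\pm|,|\omega|)$ on $S$. This is possible because the residue field is infinite. Put
$$R_\pm=(u-a_\mp+\omega)^{2mn},\qquad\varphi=\tfrac12\log|R_-/R_+|.$$
Then $|\varphi|\le mn\Lambda\kappa$. By \eqref{E:z} and \eqref{E:u}, $\varphi=-mn\Lambda(\kappa\theta+O(\Gb))$. By \eqref{E:lead}, $R_\pm V_N$ lies in $V^+=V_{N+2mnW}$, and \eqref{E:mac} gives $\dim V^+-H(N)\ll H(N)mn/N$. In view of \eqref{E:basic} and \eqref{E:new}, Lemma~\ref{L:fekete} applies with $\lambda$ a large constant multiple of $\Lambda(N\Gb+m)$. Since $mn^2\le N$, it shows that for $\sigma\in\CC$ we may add
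$$-mn\Lambda\kappa\big(\theta(\sigma I)-\theta(\sigma I')\big)+O(\Lambda mH(N))$$
to the right side of \eqref{E:triv} at the absolute value $|\cdot|$.

\emph{Step 4: the product formula.} All points of $S$ have the same height and the same integral over $\CC$. So \eqref{E:product}, applied to $\Delta_I\Delta'_{I'}$, gives
$$mn\,(\#I-\#I')\int_\CC\theta(\sigma x)\,d\sigma\le O\big(H(N)(N\eta+m|\CC|)\big).$$
Because $b$ is good, $\#I-\#I'\gg H(N)$. Thus the integral is at most $O(n\eta+|\CC|/n)$, and the lemma follows from the choice of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:one}{\rm(b)}]
Let $\LL_0=\OB$. For $j<J$, let $\LL_{j+1}$ be generated by $\delta\LL_j$ and the bad elements of $\LL_j$. These groups are lattices, and $[\OB:\LL_j]\ge p^j$ by Lemma~\ref{L:good}. By Theorem~\ref{T:Z}, the set of $\sigma\in\Gamma^0$ with $b_\sigma\in\LL_j$ has measure $\ll p^{-j}$. The set $\LL_j\setminus\LL_{j+1}$ consists of good elements, and it is a union of at most $[\OB:\delta^w\OB]\ll1$ cosets of $\delta^w\LL_j$. So Lemma~\ref{L:main} gives
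$$\int_{\Gamma^0\cap\Gamma_L}\theta(\sigma x)\,d\sigma\le O\Big(\sum_{j<J}\sqrt{\eta p^{-j}}+p^{-J}\Big)=O\big(\sqrt\eta+p^{-J}\big).$$
This holds for every choice of $a_+$ and $a_-$. So the frequencies of the $p$ values of $\epsilon(\sigma x)$ differ by $O(\sqrt\eta+p^{-J})$. The $\sigma$ with $\sigma x\notin(T+U)^k$ have measure $\ll\hh(x)$. Hence the mean of $e_\epsilon(\sigma x)$ over $\Gamma^0\cap\Gamma_L$ is $O(\sqrt\eta+p^{-J})$. The same holds for every conjugate of $x$, and $\FF_L(x,\epsilon)$ is an average of such means. Finally, $p^{-\ell}$ and $p^{-2J}$ are $\ll\#O(x)^{-c}$ with $c=1/(14rn_0)$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Ghioca's conjectures and the optimality of the bounds}\label{se:last}

\begin{corollary}\label{C:disc}
Let $\mathbf B=B_1\times\dots\times B_g$ be a product of open discs centred at points of $T$, and let $R=1/\min\nu(B_i)$. In cases {\rm(a)} and {\rm(b)} of Theorem~\ref{T:main} respectively,
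$$|\overline\delta_x(\mathbf B)-\nu^{(g)}(\mathbf B)|\ll\frac R{\DD(x)},\qquad|\overline\delta_x(\mathbf B)-\nu^{(g)}(\mathbf B)|\ll\left(R\,\hh(x)+\Big(\frac R{\DD(x)}\Big)^c\right)^{1/2}.$$
\end{corollary}

\begin{proof}
Write $\mathbf B=\zeta+\mathbf U$ with $\zeta\in T^g$ and $0\in\mathbf U$. On $T^g+\mathbf U$, the indicator function of $\mathbf B$ is the average of $\overline{e_\chi(\zeta)}e_\chi$ over the $\chi$ which vanish on $T^g\cap\mathbf U$. These satisfy $\|\chi\|\le R$, and $\chi=0$ contributes $\nu^{(g)}(\mathbf B)$. In case (b), \eqref{E:G} shows that the complement of $T^g+\mathbf U$ has $\overline\delta_x$-measure $\ll R\,\hh(x)$.
\end{proof}

A torsion subvariety of $\mathbb G_a^g$ is a torsion translate of an irreducible algebraic $\phi$-submodule. A sequence is \emph{strict} if each proper torsion subvariety contains only finitely many of its terms.

\begin{corollary}\label{C:conj}
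Let $(x_n)$ be a strict sequence in $(K^{\rm sep})^g$. Assume that the $x_n$ are torsion points, or that $[K:F]<\infty$ and $\hh(x_n)\to0$. Then $\overline\delta_{x_n}$ converges weakly to $\nu^{(g)}$.
\end{corollary}

\begin{proof}
Since $T^g$ is compact, Corollary~\ref{C:disc} reduces us to showing that $\DD(x_n)\to\infty$. Otherwise there is a nonzero $\psi\in E^g$ such that $\psi(x_n)$ has bounded degree along a subsequence. By \cite{PR} in the first case, and by Northcott's theorem in the second, $\psi(x_n)$ equals a fixed torsion point infinitely often. The fibre of $\psi$ over this point is a finite union of proper torsion subvarieties, a contradiction.
\end{proof}

For $E=A$, Corollary~\ref{C:conj} gives the two equidistribution conjectures of \cite[Section 4]{Gh} over the stated fields. It is shown there that they imply the Manin--Mumford and Bogomolov statements for $\phi^g$. Neither statement was used above.

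\begin{remark}\label{R:sharp}
Fix a nonzero $\chi\in\Th$. If $\pp$ is a prime of $E$ of large norm and $0\neq x\in\phi[\pp]$, then $\FF_K(x,\chi)=-1/(N\pp^k-1)$ and $\DD(x)\asymp N\pp^k$. So the rate in Theorem~\ref{T:main}(a) is attained.

Next fix $m$ large, and let $\phi_a(x)=\omega t^{-m}$ with $\omega$ a root of unity of large order. Then $\FF_K(x,\chi\circ\phi_a)=1$ and $\|\chi\circ\phi_a\|\,\hh(x)\ll1$, while $\DD(x)$ is arbitrarily large. So the range of conductors in which (b) is nontrivial cannot be enlarged.
\end{remark}

\begin{theorem}\label{T:sharp}
Assume $[K:F]<\infty$, and let $\chi\in\Th$ be nonzero. There is $d$ with the following property. For no $\vartheta>1/2$ is there a constant $C$ such that, for every $L$ with $[L:K]\le d$,
\begin{equation}\label{E:false}
|\FF_L(x,\chi)|\le C\,\hh(x)^\vartheta+o(1)\qquad(x\in K^{\rm sep},\ \#O(x)\to\infty).
\end{equation}
\end{theorem}

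\begin{proof}
Constants may now depend on $\chi$ and on the exponents. Normalize $\phi$ as in Section~3, and enlarge $K$ so that $T$ lies in its completion $K_\infty$. Suppose that \eqref{E:false} holds for all quadratic extensions of this field, with $1/2<\vartheta<1$. Fix $\vartheta'$ with $1-\vartheta<\vartheta'<1/2$, and let $\varepsilon>0$ be small. As in \eqref{E:G},
$$\varphi(z):=-\int_T\log|z-\zeta|\,\re e_\chi(\zeta)\,d\nu(\zeta)=(\kappa_\chi-G(z))\re e_\chi(z)$$
for a constant $\kappa_\chi>0$. Let $L/K$ be a quadratic extension in which our place splits into $w_+$ and $w_-$. For $x\in\Ka$, let $\varphi_\pm(x)$ be the mean of $\varphi$ on $O_L(x)$ at $w_\pm$, and let $\mathfrak b(x)=\varphi_+(x)-\varphi_-(x)$. We first show that $L$ can be chosen, depending on $\varepsilon$, so that
\begin{equation}\label{E:all}
|\mathfrak b(x)|\ll\hh(x)^{\vartheta'}+\varepsilon^2\qquad\text{for all }x\in\Ka.
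\end{equation}

For $i=\sum i_jp^{rj}$ with $0\le i_j<p^r$, put $P_i=\prod\phi_{t^j}(X)^{i_j}$. This polynomial is monic of degree $i$, and $\log|P_i|_v\le iG_v+O(c_v\log(i+2))$. Let $e=\#O_L(x)$ and let $0<n\le e$ be real. For $n\le i<e$, choose $i$ points of $T$ whose number in each disc differs by less than $1$ from the mass of the disc for $(i\pm n\re e_\chi)\nu$. This is done by rounding successively along the tree of discs. The monic polynomial $P$ with these roots satisfies $\log|P|\le iG\mp n\varphi+O(\log2e)$. Compute the Vandermonde determinant of $O_L(x)$ with these polynomials at one of the places $w_\pm$, and with the $P_i$ in all other cases. The product formula gives $n|\varphi_\pm(x)|\ll e\,\hh(x)+\log2e+n^2/e$. So we recover the inequality of \cite{FRL}, uniformly in $L$:
\begin{equation}\label{E:FRL}
\mathfrak b(x)^2\ll\hh(x)+(\log2e)/e.
\end{equation}

Next let $N=\lceil C_1e\log^2 2e\rceil$ and suppose that $\hh(x)\le1/(C_1N)$, where $C_1$ is large. We claim that $[K(x):K]\le N$; this needs proof because $x$ may be inseparable. By \eqref{E:G}, at least half of the conjugates of $x$ lie within $\frac12N^{-1/r}$ of a point $\zeta\in T$. An $\F_p$-linear combination $P$ of $P_0,\dots,P_N$ satisfies $|P|\le N^{O(1)}$ on $|z-\zeta|\le N^{-1/r}$, and its Taylor coefficients at $\zeta$ lie in $K_\infty$. So, for fixed $C_2$, it takes $O(\log^2N)$ linear conditions over $\F_p$ to force $|P|\le N^{-C_2}$ on the disc of half that radius. If $C_1$ is large in terms of $C_2$, some $P\ne0$ satisfies all these conditions. If $C_2$ is large, the product formula gives $P(x)=0$, which proves the claim.

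Now \eqref{E:FRL} implies \eqref{E:all} if $e\ge\varepsilon^{-5}$ or $\hh(x)>1/(C_1N)$. By the claim and Northcott's theorem, the remaining points lie in a finite set which does not depend on $L$. Choose $L$ outside the normal extension that they generate. Then $O_L(x)=O(x)$ and $\mathfrak b(x)=0$ for these points, and \eqref{E:all} follows.

Let $n_w$ be the weights of the places of $L$ in the height. The weight $n_*=n_{w_\pm}$ does not depend on $L$. Put $G^\varepsilon_{w_\pm}=G\mp\varepsilon\varphi$, and $G_w^\varepsilon=G_w$ at the other places. These functions define an adelic metric on $\mathcal O_{\mathbb P^1}(1)$, with height $\hh-\varepsilon n_*\mathfrak b$. By \eqref{E:false}, this height is at least $-O(\varepsilon')$ at all separable points of large degree, where $\varepsilon'=\varepsilon^{1/(1-\vartheta)}$.

We now use the duality between small points and small sections (compare \cite{Ba}). Approximate the metric, with total error $\varepsilon'$, by a $\mathbb Q$-divisor on a smooth projective model of $\mathbb P^1_L$. Over $\F$, a general member of a high multiple of an ample class gives a separable point of large degree. So after adding $O(\varepsilon')$ to the height by means of a fibre, the divisor meets every ample class nonnegatively, and it is pseudo-effective. Adding $\varepsilon'$ more makes it big. Hence there are $N\ge1$ and a nonzero $P\in L[X]$ of degree at most $N$ with
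$$\sum_wn_w\sup\big(\log|P|_w-NG_w^\varepsilon\big)\le O(N\varepsilon').$$
For $\lambda\in\{0,1\}$, integrate against $(1\pm\lambda\re e_\chi)\nu$ at $w_\pm$, and against the canonical measure of $\phi_t$ at the other places. This gives
$$\frac1N\sum_{P(x)=0}\big(\hh(x)-\lambda n_*\mathfrak b(x)\big)+2\lambda\varepsilon n_*\kappa_\chi\int_T(\re e_\chi)^2d\nu\le O(\varepsilon').$$
The case $\lambda=0$ gives $\frac1N\sum\hh(x)\ll\varepsilon'$, and the case $\lambda=1$ gives $\frac1N\sum\mathfrak b(x)\gg\varepsilon$. By \eqref{E:all} and concavity, $\varepsilon\ll\varepsilon^{\vartheta'/(1-\vartheta)}+\varepsilon^2$. This is false for small $\varepsilon$.
\end{proof}

\end{document}
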